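# Heights and finiteness of overconvergent $F$-crystals

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction
1. Heights
2. Frobenius
3. Curve case
4. Higher-dimensional case
5. Projective and smooth case

**Résumé.** Nous attachons une hauteur à tout réseau d'un $F$-isocristal surconvergent. Sur un corps fini, un $F$-isocristal semi-simple ne contient, à isomorphisme près, qu'un nombre fini de $F$-cristaux de hauteur bornée. Il en résulte un théorème de finitude pour les images directes cristallines en tout degré.

**Abstract.** We attach a height to every lattice in an overconvergent $F$-isocrystal. Over a finite field, a semisimple $F$-isocrystal contains, up to isomorphism, only finitely many $F$-crystals of bounded height. We also bound isogenies polynomially in the height, with the optimal exponent. This yields a finiteness theorem for the integral crystalline direct images of projective smooth families, in every degree and over a base of any dimension.

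Keywords: overconvergent $F$-isocrystals, $F$-crystals, direct images, heights of motives, isogeny estimates.

## Introduction

This article concerns direct images with integral coefficients. Berthelot conjectured that the direct images of a proper smooth morphism are overconvergent. Étesse treated liftable morphisms [Et 1], and the lifting hypothesis has since been removed, in various formulations, by Lazda [La], Ertl and Vezzani [E-V] and Qin [Q]. Over a finite field, theorems of Deligne and Abe then show that these $F$-isocrystals have finitely many semisimplifications once degree, rank and ramification are bounded.

All these results invert $p$. Crystalline cohomology also provides a lattice, and lattices behave quite differently from their $\ell$-adic counterparts. An irreducible $\ell$-adic representation has finitely many stable lattices up to isomorphism. By contrast, the Frobenius twists of one non-isotrivial elliptic curve give infinitely many crystals in one isocrystal.

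For abelian varieties, finiteness is restored by bounding the height. This is proved with moduli spaces and underlies Zarhin's isogeny theorem [Z], [MB]. The behaviour of the height under inseparable isogenies is studied in [Y] and [G-L-P]. Kato defined a height for motives of any weight over a number field and conjectured the corresponding finiteness, pointing out that there is in general no moduli space [Kato, §4]. Over number fields, Koshikawa proved that the height takes finitely many values on the isogeny class of a semistable motive [Ko]; see also [Li]. In characteristic $p$ the height is unbounded on an isogeny class.

We prove the finiteness statement for crystalline realizations in characteristic $p$, in all weights. Let $S$ be smooth over a finite field $k$. In §1 we define the height $h(M)\geq 0$ of a lattice $M$ in an overconvergent $F$-isocrystal $E$ on $S$. Our results are as follows.

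* If $E$ is semisimple, it contains finitely many $F$-crystals of bounded height, up to isomorphism [Theorems (3.1) and (4.1)].
* Each $F$-crystal $M'$ in such an $E$ admits an isogeny to a fixed one whose cokernel is killed by an integer at most $c\,(1+h(M'))^{\kappa+\varepsilon}$. Here $\kappa$ is the difference between the extreme generic slopes of $E$. On a curve one may take $\varepsilon=0$, and for simple $E$ the exponent $\kappa$ cannot be lowered [Proposition (4.2)]. This is an analogue of the isogeny estimate of Masser and Wüstholz [M-W].
* Consider the $F$-crystals $R^if_{\mathrm{crys}*}\mathcal O$, modulo torsion, of all projective smooth $f:X\to S$ with bounded rank, ramification and height. Over $\bar k$ they fall into finitely many isomorphism classes [Theorem (5.1)]. No semisimplicity is assumed here.

The proof has two steps. Positivity of the height shows that a lattice of height $h$ is generated by sections whose poles have order $O(h)$. Dwork's left inverse of Frobenius divides these orders by $p$, so about $\log_p h$ applications bring the sections into a fixed compact set. Overconvergence supplies this compactness, which replaces the moduli space.

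These results do not give the full analogue of Kato's conjecture. We count realizations rather than motives, and we bound the ramification separately from the height. The constants $c$ are not effective.

## 1. Heights

**1.1.** In this section $k$ is any perfect field of characteristic $p$. Put $W=W(k)$ and $K=W[1/p]$, and let $v$ be the $p$-adic valuation.

Let $S$ be a smooth connected affine $k$-scheme of dimension $d\ge1$. Let $A$ be a Monsky–Washnitzer lift of $S$, and $\sigma$ a lift of the $p$-power Frobenius. Write $O$ for the $p$-adic completion of $A_{(p)}$.

An overconvergent $F$-isocrystal $E$ of rank $n$ is a projective $A_K$-module of rank $n$ with an integrable connection $\nabla$ and a horizontal isomorphism $\sigma^*E\to E$ [B, 2.5]. Let $\varphi:E\to E$ be the associated $\sigma$-linear map, and put $E_\eta=E\otimes_AO$.

For an $O$-submodule $P\subset E_\eta$, let $FP$ be the $O$-span of $\varphi(P)$. A *lattice* is a finitely generated $O$-submodule $M\subset E_\eta$ of rank $n$ which is stable under $\nabla$. It is an *$F$-lattice* if $FM\subset M$. In that case we call $(E,M)$ an *overconvergent $F$-crystal*. Isomorphisms of such pairs are isomorphisms of the $E$ which respect the $M$.

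Lattices can be pulled back by finite morphisms of curves. Indeed, let $\pi_1,\pi_2$ be two lifts of such a morphism, and let $t$ be a coordinate. The two pull-backs of $E_\eta$ are identified by

$$1\otimes x\longmapsto \sum_{j\geq0}\frac{(\pi_1^*t-\pi_2^*t)^j}{j!}\otimes \partial_t^jx. \tag{1.1.1}$$

The coefficients with $j\geq1$ are divisible by $p$. So (1.1.1) identifies $\pi_1^*M$ with $\pi_2^*M$, and it is the identity modulo $p$. In the same way, $FM$ is a lattice independent of $\sigma$.

**1.2.** Suppose $d=1$. Let $C$ be the smooth compactification of $S$, and put $D=C\setminus S$. We call $E$ *semistable* if its local monodromy along $D$ is unipotent. We use two theorems of Kedlaya.

* Every $E$ becomes semistable on a finite separable cover of $C$ [Ked 1].
* Restriction is an equivalence from convergent log isocrystals on $(C,D)$ with nilpotent residues to overconvergent isocrystals with unipotent local monodromy [Ked 2, 6.4.5].

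Assume that $E$ is semistable. Lift $(C,D)$ to a smooth projective $W$-curve $\mathcal C$ with an étale divisor $\mathcal D$. Then $E$ extends to a vector bundle $\bar E$ on $\mathcal C_K$ with a logarithmic connection. Its residues are nilpotent, so $\deg\bar E=0$.

For a lattice $M$, let $\bar M$ be the sheaf, on the formal completion of $\mathcal C$, of sections of $\bar E$ which lie in $M$. It is a coherent subsheaf of a locally free model of $\bar E$, and the quotient has no section with finite support. Since $\mathcal C$ is regular of dimension $2$, the sheaf $\bar M$ is locally free. Thus

$$V(M)=\bar M/p\bar M$$

is a vector bundle of degree $0$ on $C$ with a logarithmic connection.

For lattices $M'\subset M$, put

$$[M:M']=\chi(\bar M/\bar M')-\operatorname{length}(M/M')\,\chi(\mathcal O_C),$$

where $\chi$ is computed with lengths over $W$. If $pM\subset M'$, this is the degree of the vector bundle $\bar M/\bar M'$. The symbol is additive, so it extends to all pairs of lattices. Note that $[M:pM]=0$.

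**Lemma (1.2.1).** *Let $\pi:C'\to C$ be a finite $k$-morphism of degree $e$ between smooth connected curves, or the absolute Frobenius, with $e=p$. Then $[\pi^*M:\pi^*M']=e\,[M:M']$.*

*Proof.* By additivity we may assume $pM\subset M'\subset M$. Locally, $\pi$ has a flat lift $\tilde\pi$ compatible with the log structures. The sheaf $\tilde\pi^*\bar M$ is locally free, so it equals $\overline{\pi^*M}$; the same holds for $M'$. We obtain local isomorphisms

$$\pi^*(\bar M/\bar M')\simeq\overline{\pi^*M}/\overline{\pi^*M'}.$$

By (1.1.1) they agree at the generic point, so they glue. Now take degrees. $\square$

Taking $\pi=\mathrm{id}$ shows that the symbol does not depend on $\mathcal C$. For arbitrary $E$, choose a cover $\pi$ on which $E$ is semistable and put $[M:M']=[\pi^*M:\pi^*M']/\deg\pi$. By the lemma this is independent of $\pi$. The *height* of $M$ is

$$h(M)=\frac1p\,[M:FM]. \tag{1.2.2}$$

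**Proposition (1.3).** *Let $d=1$, and let $M,M'$ be lattices in $E$.*

(i) $h(M')=h(M)+(1-1/p)[M:M']$. *In particular $h(FM)=p\,h(M)$.*

(ii) $h(M)\geq0$.

(iii) *$h(uM)=h(M)$ for every horizontal automorphism $u$ of $E$. The height does not change if $\varphi$ is replaced by another Frobenius structure on $(E,\nabla)$.*

(iv) *If $E$ is semistable, all Harder–Narasimhan slopes of $V(M)$ are at least $-2h(M)-n\gamma$, where $\gamma=\max(0,\deg\Omega^1_C(\log D))$.*

*Proof.* We may assume that $E$ is semistable.

*For (i).* We have $[M':FM']-[M:FM]=[M':M]+[FM:FM']$. By (1.2.1) this equals $(p-1)[M:M']$.

*For (ii).* Let $-c\le0$ be a lower bound for the degrees of the quotient bundles of $V(M)$. Suppose $p^lM\subset M'\subset M$, and put $M_j=M'+p^jM$. Multiplication by $p^j$ gives a generically surjective map $V(M)\to\bar M_j/\bar M_{j+1}$. Hence $[M_j:M_{j+1}]\geq-c$, and $[M:M']\geq-cl$.

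Choose $b$ with $p^bM\subset FM\subset p^{-b}M$. Apply the preceding inequality to $M'=p^{bm}F^mM$ and $l=2bm$:

$$(p+p^2+\dots+p^m)\,h(M)=[M:F^mM]\geq-2bcm.$$

Letting $m\to\infty$ gives $h(M)\geq0$.

*For (iii).* The automorphism $u$ extends to $\bar E$, so $[M:u^jM]=j[M:uM]$ for all $j\in\mathbb Z$. By (i) and (ii) these numbers are bounded below. Hence $[M:uM]=0$. Any other Frobenius structure has the form $u\varphi$, and $[FM:uFM]=0$.

*For (iv).* Let $0=V_0\subset\dots\subset V_s=V(M)$ be the Harder–Narasimhan filtration, with slopes $\mu_1>\dots>\mu_s$. If $\mu_j-\mu_{j+1}>\gamma$, the linear map $V_j\to(V_s/V_j)\otimes\Omega^1_C(\log D)$ induced by $\nabla$ vanishes, so $V_j$ is stable under $\nabla$.

Let $i<s$ be the largest index for which $V_i$ is stable under $\nabla$. Then $\mu_s\geq\mu_{i+1}-n\gamma$. The preimage $M'$ of $V_i$ in $M$ is a lattice, so (i) and (ii) give

$$\deg(V_s/V_i)=[M:M']\geq-2h(M).$$

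Hence $\mu_{i+1}\geq-2h(M)$. $\square$

**1.4.** For general $d$, we fix from now on a finite étale morphism

$$t=(t_1,\dots,t_d):S\to\mathbb A^d_k.$$

It plays the role of a polarization. Every smooth variety has a dense open subset admitting such a morphism [Ked 3]. Restriction to a dense open subset is fully faithful and preserves semisimplicity [Et 2, théo 4], [Ked 2, 5.2.1 and 5.3.1], so nothing is lost.

We take $A$ finite étale over $R=W[t_1,\dots,t_d]^\dagger$, with $\sigma(t_i)=t_i^p$. Let $k_i$ be the perfect closure of $k(t_j:j\neq i)$. Map $R$ to $R_i=W(k_i)[t_i]^\dagger$ by sending each $t_j$ with $j\neq i$ to its Teichmüller lift. Then $E\otimes_RR_i$ is an overconvergent $F$-isocrystal on a connected curve over $k_i$. A lattice $M$ induces a lattice $M_{(i)}$ in it. We put

$$h(M)=\sum_{i=1}^dh(M_{(i)}).$$

This height is non-negative, satisfies (1.3)(iii), and satisfies $h(FM)=p\,h(M)$.

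**Remarks (1.5).**

(i) Let $f:X\to C$ be projective and smooth over a complete curve. Suppose that its crystalline cohomology and Hodge sheaves are locally free and that the Hodge spectral sequence degenerates. The theorem of Mazur and Ogus [B-O, §8] identifies the height of $R^if_{\mathrm{crys}*}\mathcal O$ with $\sum_jj\deg R^{i-j}f_*\Omega^j_{X/C}$. This is the degree of the line used by Kato. We shall not need this identification.

(ii) For abelian varieties, (1.3)(i) corresponds to the isogeny formula of [Y] (see also [G-L-P]), and (1.3)(ii) is in [MB]. The use of elementary modifications, as in (iv), goes back to Langton [Lan].

## 2. Frobenius

The letter $c$ denotes constants which depend on the fixed data, but not on the variable lattice or section.

**2.1. Sizes.** For $f=\sum f_\nu t^\nu\in R_K$ and $r\geq0$, put

$$N_r(f)=\sup_\nu\,\big(r|\nu|-v(f_\nu)\big).$$

This is a convex non-decreasing function of $r$, and it is $<\infty$ for small $r>0$. Extend $N_r$ to a finite projective $R_K$-module by fixing an embedding as a direct summand of some $R_K^m$ and taking the maximum over the coordinates.

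For small $r$, a given linear map $u$ satisfies $N_r(ux)\le N_r(x)+c$. A given bilinear map satisfies $N_r(xy)\leq N_r(x)+N_r(y)+c$. Only finitely many such maps will matter. We fix $r>0$ small enough for all of them, and call $\|x\|=N_r(x)$ the *size* of $x$.

**(2.1.1)** *If $k$ is finite, the set $\{x\in E:\|x\|\leq B\}$ is compact for the $p$-adic topology of $E_\eta$.*

Indeed, this set is complete, and its coordinates take finitely many values modulo each power of $p$.

**2.2. Dwork's operator.** Since $A$ is finite étale over $R$, it is free over $\sigma(A)$ with basis $t^\mu$, $\mu\in\{0,\dots,p-1\}^d$. The same holds for $O$. So every $x$ in $E$, or in $E_\eta$, can be written uniquely as

$$x=\sum_\mu t^\mu\varphi(\psi_\mu x).$$

For a finitely generated $O$-submodule $P\subset E_\eta$, let $\psi P$ be the $O$-span of all $\psi_\mu x$ with $x\in P$. For any submodule $Q$ we have $FQ=\bigoplus t^\mu\varphi(Q)$. Hence

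$$\psi P\subset Q\iff P\subset FQ,\qquad\qquad \psi FQ=Q. \tag{2.2.1}$$

In particular, if the $x_j$ generate $P$, then the $\psi_\mu x_j$ generate $\psi P$.

Fix a lattice $M$. We claim that

$$\|\psi_\mu x\|\leq\frac1p\|x\|+c\qquad(x\in E\cap M). \tag{2.2.2}$$

On $R_K$ one has $N_{pr}(\psi_\mu f)\leq N_r(f)$. Choose generators $e_j$ of $E$ over $R_K$. The $\varphi(e_j)$ also generate $E$, which is projective. So $x=\sum y_j\varphi(e_j)$, with $y_j\in R_K$ depending linearly on $x$. Then $\psi_\mu x=\sum\psi_\mu(y_j)e_j$, and therefore $N_{pr}(\psi_\mu x)\leq N_r(x)+c$. Moreover $N_0(\psi_\mu x)\leq c$, because $\psi_\mu x\in\psi M$. Convexity between $0$ and $pr$ gives (2.2.2).

**2.3.** From now on $k$ is finite, unless stated otherwise. Fix an overconvergent $F$-crystal $(E,M)$ of rank $n$. Let $\nu_1\leq\dots\leq\nu_n$ be its generic slopes, and put

$$\kappa=\nu_n-\nu_1.$$

We treat two situations together.

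* **Situation $(F)$.** The $F$-isocrystal $E$ is semisimple, and $\mathfrak E$ is its endomorphism algebra. A lattice is *admissible* if it is an $F$-lattice.
* **Situation $(\nabla)$.** The connection $(E,\nabla)$ is semisimple, and $\mathfrak E$ is the algebra of horizontal endomorphisms. A lattice is *admissible* if it is stable under some Frobenius structure $\varphi'$ on $(E,\nabla)$ with generic slopes $\nu_1,\dots,\nu_n$.

In both situations $\mathfrak E$ is a finite-dimensional semisimple $\mathbb Q_p$-algebra, and $\mathfrak O=\{u\in\mathfrak E:uM\subset M\}$ is an order in it. The group $\mathfrak E^\times$ permutes the admissible lattices and preserves their heights. The rule $\varphi\circ u=u^\varphi\circ\varphi$ defines an automorphism $u\mapsto u^\varphi$ of $\mathfrak E$, which is the identity in situation $(F)$.

Call an $O$-submodule $P\subset M$ of rank $n$ *reduced* if the length of $M/P$ is minimal among the modules $uP\subset M$ with $u\in\mathfrak E^\times$. Every finitely generated submodule of rank $n$ of $E_\eta$ has a reduced translate.

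**Theorem (2.4).** *There is a constant $c$ with the following property. Let $M'\subset M$ be a reduced admissible lattice generated by elements of $E$ of size at most $B$, where $B\geq1$. Then $p^aM\subset M'$ for some $a$ with $p^a\leq c\,B^\kappa$.*

*Proof.* We begin with two lemmas.

**Lemma (2.4.1).** *There is an integer $e$ such that, if $P$ is reduced and $u\in\mathfrak E$ satisfies $uP\subset M$, then $p^eu\in\mathfrak O$.*

*Proof.* Choose a maximal order $\mathfrak O'\supset\mathfrak O$ and an integer $l$ with $p^l\mathfrak O'\subset\mathfrak O$. The set $I=\{u\in\mathfrak E:uP\subset M\}$ is a full $\mathbb Z_p$-lattice in $\mathfrak E$. It is a left $\mathfrak O$-module and contains $1$.

Left ideals of a maximal order over $\mathbb Z_p$ are principal [R, §§17–18]. Hence $\mathfrak O'I=\mathfrak O'u_0$ with $u_0\in\mathfrak E^\times$. Then $p^lu_0\in I$, and since $P$ is reduced, $v(\det p^lu_0)\geq0$.

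Since $1\in I$, we have $u_0^{-1}\in\mathfrak O'$. Thus $p^lu_0^{-1}$ preserves $M$, and its determinant has valuation at most $2nl$. It follows that $p^{(2n-1)l}u_0\in\mathfrak O$, and so $p^{2nl}I\subset\mathfrak O$. $\square$

**Lemma (2.4.2).** *For each $B_0$ there is an integer $b$ with the following property. Let $P$ be reduced and generated by elements of size at most $B_0$. Let $Q\supset P$ be a lattice, assumed to be an $F$-lattice in situation $(F)$. Then $Q\supset p^bM$.*

*Proof.* Otherwise there are such pairs $P_i\subset Q_i$ with $Q_i\not\supset p^iM$. Since $O$ is a discrete valuation ring, $P_i$ has a basis $x_{i1},\dots,x_{in}$ of size at most $B_0$. By (2.1.1) we may assume that $x_{ij}\to x_j\in E$ for each $j$.

By a *word* we mean a composite of the operators $\partial/\partial t_l$ and, in situation $(F)$, of $\varphi$. Let $E_0\subset E$ be the $A_K$-module generated by the images of the $x_j$ under all words. It is a subconnection of $E$. In situation $(F)$ it is a sub-$F$-isocrystal, because the injective horizontal map $\sigma^*E_0\to E_0$ between connections of equal rank is an isomorphism.

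Suppose $E_0=E$. Then finitely many elements $w(x_j)$, with $w$ a word, generate an $O$-module containing $p^bM$ for some $b$. For large $i$ we have $w(x_{ij})-w(x_j)\in p^{b+1}M$ for all these words. By Nakayama's lemma the $w(x_{ij})$ generate the same module. They lie in $Q_i$, so $Q_i\supset p^bM$. This is a contradiction.

Suppose $E_0\neq E$. By semisimplicity some nonzero $u\in\mathfrak E$ kills $E_0$. Then $uP_i\subset p^{m_i}M$ with $m_i\to\infty$. By (2.4.1), $p^{e-m_i}u\in\mathfrak O$ for all $i$, which is impossible. $\square$

We now prove the theorem. Put $P_0=M'$. Choose successively $u_j\in\mathfrak E^\times$ such that $P_{j+1}=u_j\psi P_j$ is reduced.

By (2.2.1), the inclusion $\psi P_j\subset u_j^{-1}M$ gives $u_j^\varphi P_j\subset FM\subset M$. By (2.4.1), $u_j^\varphi\in p^{-e}\mathfrak O$. So all the $u_j$ lie in one finitely generated $\mathbb Z_p$-submodule of $\mathfrak E$, independent of $M'$. Hence they increase sizes by at most a constant.

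By (2.2.2), $P_j$ is therefore generated by elements of size at most $B_j$, where $B_0=B$ and $B_{j+1}=B_j/p+c$. Take $m=\lceil\log_pB\rceil$. Then $B_m$ is bounded independently of $M'$ and $B$, so (2.4.2) applies to $P_m$ with a fixed $b$. Since $\psi(u^\varphi P)=u\,\psi P$, we have

$$P_m=g\,\psi^mM'\qquad\text{for some }g\in\mathfrak E^\times.$$

It remains to compare $\psi^mM'$ with $M'$. Let $\varphi'$ be a Frobenius structure for which $M'$ is admissible, with $\varphi'=\varphi$ in situation $(F)$. Write $\varphi'^m=\varphi^m\circ g'$ with $g'\in\mathfrak E^\times$.

We use Katz's slope estimate [Katz, 1.4.3]: on an $F$-crystal of rank $n$ over a perfect field with all slopes at least $\nu\ge0$, the $(j+n-1)$-th power of Frobenius is divisible by $p^{\lceil j\nu\rceil}$. Put $\delta=\sum\nu_i$. Apply the estimate, over the perfect closure of $k(S)$, to $(M',\varphi')$ and to its dual with Frobenius multiplied by $p^\delta$. We obtain integers $\alpha\leq m\nu_n+n\delta$ and $\beta\geq m\nu_1-n\delta$ such that

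$$p^\alpha M'\subset F^m(g'M')\subset p^\beta M'.$$

Apply $p^{-\beta}g\,\psi^m$ to these inclusions, and put $u=p^{-\beta}gg'$. This gives

$$p^{\alpha-\beta}P_m\subset uM'\subset P_m\subset M.$$

By (2.4.2), applied to $Q=p^{\beta-\alpha}uM'$, we have $uM'\supset p^{b+\alpha-\beta}M$. By (2.4.1), applied to $M'$, we have $u^{-1}M\supset p^eM$. Hence

$$M'\supset p^{b+e+\alpha-\beta}M,\qquad \alpha-\beta\leq\kappa\lceil\log_pB\rceil+2n\delta.\qquad\square$$

**Remark (2.5).** The contraction (2.2.2) is the basic estimate of Dwork's theory [D]. Passing to a limit of lattices is the idea of Tate's isogeny theorem [T]. Here semisimplicity is the hypothesis and finiteness the conclusion, so the direction is opposite to Tate's.

## 3. Curve case

**Theorem (3.1).** *Let $S$ be a curve over a finite field, and let $(E,M)$ be in situation $(F)$ or $(\nabla)$.*

(3.1.1) *There is a constant $c$ such that, for every admissible lattice $M'$, there are $u\in\mathfrak E^\times$ and $a\geq0$ with*

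$$p^aM\subset uM'\subset M,\qquad p^a\leq c\,(1+h(M'))^\kappa.$$

(3.1.2) *For every $H$, the admissible lattices of height at most $H$ form finitely many orbits under $\mathfrak E^\times$.*

*Proof.* The following lemma holds over any perfect field $k$. We shall need this generality in §4.

**Lemma (3.1.3).** *Let $d=1$, and let $M$ be a lattice in any overconvergent $F$-isocrystal $E$. For small $r$ there is a constant $c$ such that every lattice $M'\subset M$ is generated by elements of $E$ of size at most $c\,(1+h(M'))$.*

*Proof.* Choose a finite separable cover $\pi:C'\to C$ on which $E$ is semistable, and a lift $(\mathcal C',\mathcal D')$ as in 1.2. Let $A'$ be the weak completion of the ring of $\mathcal C'\setminus\mathcal D'$. Choose a finite flat homomorphism $A\to A'$ lifting $\pi$. Then $A'_K$ and $E'=E\otimes_AA'$ are finite projective over $R_K$, so sizes are defined on them. Write $\mathcal M'\subset\mathcal M$ for the vector bundles on $\mathcal C'$ attached to $\pi^*M'\subset\pi^*M$.

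By (1.3)(iv) there is an integer $0\le j\leq c\,(1+h(M'))$ such that $\mathcal M'(j\mathcal D')/p$ is globally generated and has vanishing $H^1$. Its sections lift, so $\mathcal M'(j\mathcal D')$ is globally generated. Thus $\pi^*M'$ is generated by elements of $H^0(\mathcal C',\mathcal M(j\mathcal D'))$.

The divisor $\mathcal D'$ is ample. Hence $\bigoplus_{j\ge0}H^0(\mathcal O(j\mathcal D'))$ is a finitely generated $W$-algebra, and $\bigoplus_{j\ge0}H^0(\mathcal M(j\mathcal D'))$ is a finitely generated module over it. So every element of $H^0(\mathcal M(j\mathcal D'))$ is a $W$-linear combination of products of one section and at most $j$ functions, all taken from fixed finite sets. Its size is therefore at most $c\,(j+1)$.

Finally, let $b_l$ be generators of $A'$ over $A$. Since $\pi$ is separable, the trace is surjective on the completed local rings at $(p)$. So if the $s_i\in E'$ generate $\pi^*M'$, the elements $\operatorname{Tr}(b_ls_i)\in E$ generate $M'$. This operation increases sizes by at most a constant. $\square$

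Replace $M'$ by a reduced translate, which has the same height. Then (3.1.1) follows from (3.1.3) and Theorem (2.4).

If $h(M')\leq H$, this translate contains $p^aM$ for a fixed $a$, and it is generated by elements of a fixed compact subset of $M$, by (2.1.1). That subset has finite image in $M/p^aM$. This proves (3.1.2). $\square$

**Remark (3.2).** Semisimplicity cannot be dropped in situation $(F)$. Over $\mathbb F_p$, take the constant $F$-isocrystal with $\varphi(e_1)=e_1$ and $\varphi(e_2)=e_1+e_2$. The $F$-lattices $Oe_1\oplus Op^je_2$, for $j\geq0$, have height $0$. They are pairwise non-isomorphic, since the central endomorphism $e_1\mapsto0$, $e_2\mapsto e_1$ is exactly divisible by $p^j$ on the $j$-th one.

## 4. Higher-dimensional case

**Theorem (4.1).** *Let $S$ be as in 1.4, of any dimension over a finite field, and let $(E,M)$ be in situation $(F)$ or $(\nabla)$.*

(4.1.1) *For every $\varepsilon>0$ there is a constant $c$ such that, for every admissible lattice $M'$, there are $u\in\mathfrak E^\times$ and $a\geq0$ with*

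$$p^aM\subset uM'\subset M,\qquad p^a\leq c\,(1+h(M'))^{\kappa+\varepsilon}.$$

(4.1.2) *For every $H$, the admissible lattices of height at most $H$ form finitely many orbits under $\mathfrak E^\times$.*

*Proof.* Lemma (3.1.3) bounds the degrees of generators in one variable at a time. We must bound them in all variables at once.

Let $O_0$ and $O_i$ be the $p$-adic completions of $R_{(p)}$ and $(R_i)_{(p)}$. For $b\geq1$ we have $O_0/p^b=W_b[t]_{(p)}$. For $x$ in this ring, let $\delta_i(x)$ be the least $\delta\geq0$ such that $x=f/g$, with $f,g\in W_b[t]$ of degree at most $\delta$ in $t_i$ and $g\not\equiv0\bmod p$.

The function $\delta_i$ is subadditive under sums and products, and invariant under inversion of units. If $p^j$ divides $x$, then $x=p^jy$ for some $y$ with $\delta_i(y)\leq\delta_i(x)$.

**Lemma (4.1.3).** *If $x\in O_0/p^b$ satisfies $\delta_i(x)\leq\delta$ for all $i$, then $x$ is a fraction whose numerator and denominator have degree at most $2b\delta$ in every variable.*

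*Proof.* For each $i$ write $x=f_i/g_i$, with $f_i,g_i$ of degree at most $\delta$ in $t_i$. Let $G\in W_b[t]$ lift the greatest common divisor of the reductions $\bar g_i$, without increasing degrees. Then $G$ has degree at most $\delta$ in every variable.

Choose polynomials $z_i$ with $Gz_i\equiv g_i\bmod p$. Since $p^b=0$, the polynomial $g_i$ divides $(Gz_i)^b$. So, with $y=G^bx$, each $z_i^by$ is a polynomial. The $\bar z_i$ have no common factor, so $y$ is a polynomial modulo $p$. Subtracting a lift, dividing by $p$ and repeating, we find that $y$ is a polynomial.

Let $g_i'$ lift $\bar g_i$ with the same degree in $t_i$. Its leading coefficient in $t_i$ is not a zero divisor. By the binomial formula, $g_i'^{\,b}=g_iz$ with $\deg_{t_i}z\leq(b-1)\delta$. From $y\,g_i'^{\,b}=G^bf_iz$ we get $\deg_{t_i}y\leq2b\delta$. Thus $x=y/G^b$ has the required form. $\square$

**Lemma (4.1.4).** *Let $N\subset(O_0/p^b)^m$ be a submodule. Suppose that for each $i$ the module $N\otimes O_i$ is generated by vectors whose entries lie in $W_b(k_i)[t_i]$ and have degree at most $\Delta$. Then $N$ is generated by vectors of polynomials of degree at most $c(m)\,b^m\Delta$ in every variable.*

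*Proof.* *Step 1: descent.* Put $T_i=W_b[t_j:j\neq i]_{(p)}$. The map $T_i\to W_b(k_i)$ is faithfully flat. Since $k_i$ is algebraic over the residue field of $T_i$, we have

$$(O_0/p^b)\otimes_{T_i}W_b(k_i)=O_i/p^b.$$

Consider the vectors of $N$ whose entries lie in $T_i[t_i]$ and have degree at most $\Delta$. They form the intersection of two $T_i$-modules, so their formation commutes with this base change. Hence they generate $N$. In particular $N$ has generators whose entries satisfy $\delta_i\leq\Delta$.

*Step 2: triangular generators.* Let $N_j$ be the set of vectors of $N$ whose first $j-1$ coordinates vanish. After permuting the coordinates, there are integers $0\le b_j\leq b$ such that all entries of all vectors of $N_j$ are divisible by $p^{b_j}$, and the $j$-th coordinates of these vectors generate the ideal $(p^{b_j})$.

Fix $i$, and apply Gaussian elimination to the generators from Step 1. Among the generators of $N_j$, one can be scaled to a vector $v_j^{(i)}$ with $j$-th coordinate $p^{b_j}$. Subtract multiples of it from the others to clear their $j$-th coordinates. Since $p^{b-b_j}v_j^{(i)}=0$, the resulting vectors generate $N_{j+1}$. So we obtain vectors $v_j^{(i)}\in N_j$ whose entries satisfy $\delta_i\leq c(m)\Delta$.

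*Step 3: removing the dependence on $i$.* Fix $j$, and start from $w^{(i)}=v_j^{(i)}$. Suppose that for some $l>j$ the $w^{(i)}$ agree in all coordinates of index less than $l$, and that the entries of $w^{(i)}$ satisfy $\delta_i\leq\delta$, where $\delta\ge\Delta$.

The differences of the $w^{(i)}$ lie in $N_l$, so their $l$-th coordinates agree modulo $p^{b_l}$. By (4.1.3) this common class lifts to a fraction $x\in O_0/p^b$ of degree at most $2b\delta$ in every variable. Subtract from $w^{(i)}$ a multiple of $v_l^{(i)}$ so that its $l$-th coordinate becomes $x$. This can be done so that the new entries satisfy $\delta_i\leq c(m)\,b\,\delta$.

After at most $m$ such steps the $w^{(i)}$ all equal one vector $w_j\in N_j$, with $j$-th coordinate $p^{b_j}$. Its entries are fractions of degree at most $c(m)\,b^m\Delta$ in every variable. The $w_j$ generate $N$, and clearing denominators finishes the proof. $\square$

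We now prove the theorem. We may assume that $M'$ is reduced. Let $a$ be the least integer with $p^aM\subset M'$, and put $h=h(M')$.

Let $\iota:E\to R_K^m$ be the embedding of 2.1, scaled so that $\iota(M)\subset O_0^m$, and let $\rho$ be a retraction. Choose $l\ge0$ with $p^l\rho(O_0^m)\subset M$. Put $b=a+l+1$, and let $N$ be the image of $\iota(M')$ in $(O_0/p^b)^m$.

Apply (3.1.3) to $M'_{(i)}\subset M_{(i)}$, noting that $h(M'_{(i)})\leq h$. Multiply the resulting generators by fixed generators of $A$ over $R$. This gives generators of $M'_{(i)}$ over $O_i$ of size at most $c\,(1+h)$. Modulo $p^b$, their coordinates are polynomials in $t_i$ of degree at most $c\,(1+h+b)$.

By (4.1.4), $N$ is generated by vectors $y_j\in W[t]^m$ of degree at most $c\,b^m(1+h+b)$. Since $p^b\rho(O_0^m)\subset pM'$, the $\rho(y_j)$ lie in $M'$ and generate it. Their sizes are at most $c\,(a+1)^{m+1}(1+h)$. Theorem (2.4) now gives

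$$p^a\leq c\,(a+1)^{(m+1)\kappa}(1+h)^\kappa.$$

This implies (4.1.1). If $h\leq H$, then both $a$ and the sizes of the generators are bounded, and (4.1.2) follows as in §3. $\square$

**Proposition (4.2).** *Suppose that the $F$-isocrystal $E$ is simple and that $\kappa>0$. Then $h(M)>0$, and the estimates (3.1.1) and (4.1.1) fail in situation $(F)$ for every exponent smaller than $\kappa$.*

*Proof.* The $F$-lattice $F^mM$ has height $p^mh(M)$. Suppose $p^aM\subset uF^mM\subset M$ with $u\in\mathfrak E^\times$.

Since $\mathfrak E$ is a division algebra, $\mathfrak E^\times$ is compact modulo $p^{\mathbb Z}$. So the valuations of the elementary divisors of $F^mM$ in $M$ lie in an interval of length $a+c$. The Newton polygon lies above the Hodge polygon [Katz, 1.4.1], so this interval contains $m\nu_1$ and $m\nu_n$. Hence $a\geq m\kappa-c$.

By (4.1.1) the heights $p^mh(M)$ must be unbounded, so $h(M)>0$. Then $p^a\geq c'\,h(F^mM)^\kappa$, with $c'>0$ independent of $m$. $\square$

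## 5. Projective and smooth case

**5.0.** Let $S$ be as in 1.4, over the finite field $k$, and let $f:X\to S$ be projective and smooth. The convergent $F$-isocrystal given by its $i$-th crystalline cohomology is overconvergent [La]. Call it $E_f$. The image $M_f$ of $H^i_{\mathrm{crys}}(X_{k(S)}/O)$ in $(E_f)_\eta$ is an $F$-lattice.

Fix a prime $\ell\neq p$, a normal compactification of $S$, and an effective Cartier divisor $Z$ supported on the boundary. As in [E-K], a lisse $\ell$-adic sheaf has *ramification bounded by $Z$* if, on every smooth curve mapping to $S$, its Swan conductor is bounded by the pull-back of $Z$. Tame sheaves satisfy this condition for every $Z$.

**Theorem (5.1).** *Fix $i$, $n$, $Z$ and $H$. Consider all projective smooth morphisms $f:X\to S$, of any relative dimension, such that $R^if_*\mathbb Q_\ell$ has rank at most $n$ and ramification bounded by $Z$, and such that $h(M_f)\leq H$.*

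(5.1.1) *The crystals $(E_f,M_f,\nabla)$ fall into finitely many isomorphism classes.*

(5.1.2) *The $F$-crystals $(E_f,M_f,\nabla,\varphi)$ fall into finitely many isomorphism classes after extension of scalars to $\bar k$.*

(5.1.3) *Those for which $E_f$ is semisimple fall into finitely many isomorphism classes over $k$.*

*Proof.* We first show that the $E_f$ have finitely many semisimplifications.

By Deligne's theorem [E-K], there are finitely many irreducible lisse $\bar{\mathbb Q}_\ell$-sheaves on $S$ of rank at most $n$ with ramification bounded by $Z$, up to twist by characters of the ground field. At a fixed closed point, the Frobenius polynomial of $R^if_*\mathbb Q_\ell$ has integer coefficients and roots of prescribed absolute value. So it takes finitely many values, and only finitely many twists occur. Thus our morphisms $f$ give finitely many systems of Frobenius polynomials indexed by the closed points of $S$.

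By Katz and Messing [K-M], these are also the Frobenius polynomials of $E_f$. In particular $E_f$ is pure. A pure overconvergent $F$-isocrystal is determined up to semisimplification by its Frobenius polynomials [A, A.4]. This is stated there with coefficients in $\bar{\mathbb Q}_p$, and it descends by the Noether–Deuring theorem.

*For (5.1.3).* There are finitely many semisimple $E_f$. Apply (4.1.2) to each of them, in situation $(F)$.

*For (5.1.1).* The connection underlying a pure overconvergent $F$-isocrystal is semisimple [A-C, 4.3.1]. So two of the $E_f$ with the same semisimplification have isomorphic connections. They also have the same generic slopes.

Fix one pair $(E,M)$ for each semisimplification. Every other $M_f$ in that class becomes an admissible lattice of $E$ in situation $(\nabla)$. Its height is unchanged, by (1.3)(iii). Apply (4.1.2).

*For (5.1.2).* By (5.1.1) we may fix the crystal $(E,M,\nabla)$, and we may also fix the generic slopes. Use the notation of situation $(\nabla)$. The Frobenius structures which can occur have the form $g\varphi$, with $g\in\mathfrak E$, $gFM\subset M$ and $v(\det g)=0$. These $g$ form a compact set. So it suffices to show that each such structure $\varphi'$ is isomorphic over $\bar k$, by an automorphism preserving $M$, to all nearby ones.

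Put $\breve{\mathfrak O}=\mathfrak O\otimes_WW(\bar k)$. The map $x\mapsto x^{\varphi'}$ makes $\breve{\mathfrak O}[1/p]$ an $F$-isocrystal over $\bar k$. By the Dieudonné–Manin theorem, $x\mapsto x-x^{\varphi'}$ is surjective on it. By the open mapping theorem, the image of $\breve{\mathfrak O}$ contains $p^s\breve{\mathfrak O}$ for some $s\geq0$.

Let $y\in p^j\breve{\mathfrak O}$ with $j>2s$. Choose $x\in p^{j-s}\breve{\mathfrak O}$ with $x-x^{\varphi'}=y$. Then

$$(1+x)^{-1}(1+y)\,\varphi'\,(1+x)=(1+y')\,\varphi',\qquad y'\in p^{2(j-s)}\breve{\mathfrak O}\subset p^{j+1}\breve{\mathfrak O}.$$

Iterating and passing to the limit, we conjugate $(1+y)\varphi'$ to $\varphi'$ by a unit of $\breve{\mathfrak O}$. $\square$

**Remark (5.2).** The first part of this proof does not use $H$. Hence, for these families, the constant in (3.1.1) depends only on $S$, $i$, $n$ and $Z$, once one reference lattice is chosen in each of the finitely many isogeny classes. The constant in (4.1.1) depends in addition on $t$ and $\varepsilon$.
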